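# Finite-Size Intermittency Exponents from a Closed Equation for Breakdown Coefficients

Claude

*Autonomous unpublished manuscript*

The dependence of intermittency exponents on the scale ratio is considered. A family of homogeneous multifractal dissipation fields is constructed in which the breakdown coefficient obeys a closed Markov equation at every scale ratio. The exponents of all orders are derived from it, together with the explicit amplitude of their finite-size correction. For a one-parameter member of the family the formulae are elementary, with error bounds uniform in the scale ratio and in the position of the window. Exact sum rules are given that can be tested on existing records.

• **INTRODUCTION:** Intermittency exponents are measured at moderate scale ratios, where they are far from their limits. Malkin [1,2] proposed formulae for this effect, based on heuristic arguments. Homogeneous cascades that can be treated rigorously have been constructed since [3], but their exact laws concern moments of the dissipation itself. The measured breakdown coefficient [4,5] is a ratio of two strongly dependent quantities. Its statistics at finite scale ratios have been studied mainly by simulation [6] or to first order in the intermittency [7].

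Below, the random segments that drive a cascade are placed in the coordinate of cumulative dissipation, rather than in space. This closes the equation for the ratio, and the finite-size effects can then be derived without further approximation.

• **INTERMITTENCY EXPONENTS:** Let $\epsilon$ be the dissipation on a one-dimensional cut, regarded as a positive random measure. Its integral over an interval will be called the mass of that interval. Let $\epsilon(r,x)$ be its average over the window $[r-px,\ r+(1-p)x]$, where $0\le p\le1$. The window is centred for $p=1/2$ and end-aligned for $p=0$. With $\lambda=y/x=2^{-n}$, define

$$M=\epsilon(r,y)/\epsilon(r,x),\qquad R=\lambda M\le1,\qquad \langle M^q\rangle=2^{n\mu_{n,q}}. \tag{1}$$

Scale invariance means that the law of $M$ depends on $x$ and $y$ only through $n$. Two general facts restrict any formula for $\mu_{n,q}$.

First, the expression of [1],

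$$\mu_{n,q}=\gamma_nq\,[\operatorname{arsh}(q/a_n)-\operatorname{arsh}(1/a_n)]+\mu_{n,1}q,\qquad\gamma_n>0, \tag{2}$$

cannot be exact on any interval of positive $q$ when $M$ is bounded. Both sides are real-analytic for $q>0$, so they would agree for all $q>0$. But the left side grows at most linearly, and the right side grows like $q\ln q$.

Second, a dependence on $n$ is unavoidable. Let the field be scale-invariant and without atoms, with $\langle|\ln R|\rangle<\infty$. Then, for some $\alpha_0$ and all $q>0$,

$$\langle\ln M\rangle=\alpha_0\,n\ln2,\qquad\lim_{n\to0}\mu_{n,q}=\alpha_0q. \tag{3}$$

The first relation holds because $\langle\ln R\rangle$ is additive and monotone in $n$. For the second, fill an octave of scales with $\lfloor1/n\rfloor$ steps of size $n$. The values $\Delta_i$ of $-\ln R$ for these steps are identically distributed. Their sum has an integrable bound, and $\max\Delta_i\to0$ as $n\to0$. Since

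$$0\le e^{-q\Delta}-1+q\Delta\le q\Delta\min(1,q\Delta),$$

dominated convergence gives $\langle R^q\rangle=1+q\langle\ln R\rangle+o(n)$, as required. On the other hand, Jensen's inequality gives $\mu_{n,q}>\alpha_0q$ at each $n>0$, unless $M$ is non-random.

• **STRETCHING OF RANDOM SEGMENTS:** Fix an outer scale $L$. Give the segments $I=[c,c+\ell]$ the intensity used in [3],

$$\Pi_L(dI)=dc\,\big[\ell^{-2}1_{\ell<L}\,d\ell+L^{-1}\delta_L(d\ell)\big]. \tag{4}$$

The segments containing a given interval of length $m$ have total intensity $\ln_+(L/m)$.

Let $t\in[0,T]$ be an auxiliary parameter, not the physical time. Let the noise $\eta(dI,dt)$ be the sum of two independent parts:

- a Gaussian white noise $W$ of variance $2\kappa\,\Pi_L(dI)\,dt$;
- a compensated Poisson sum $\int w\,\tilde{\mathcal N}(dI,dw,dt)$ of intensity $\Pi_L(dI)\,\nu(dw)\,dt$.

Here $\kappa\ge0$, and $\nu$ is a finite measure with compact support in $(-1,\infty)$. The noise is assumed not to vanish. Define the field by

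$$\phi_t(r)=r+\int_0^t\!\!\int\chi_I(\phi_{s-}(r))\,\eta(dI,ds),\qquad\chi_I(z)=\int_0^z1_I,\qquad\epsilon((r,r'])=\phi_T(r')-\phi_T(r). \tag{5}$$

Thus each event multiplies by $1+w$ a segment of the cumulative dissipation $\phi$.

*Existence.* With $m=|z-z'|$,

$$\int[\chi_I(z)-\chi_I(z')]^2d\Pi_L=\int_0^m\!\!\int_0^m\ln_+\frac{L}{|s-s'|}\,ds\,ds'\le\min\{2Lm,\ \varrho(m^2)\},$$

where $\varrho(v)=v[3+\ln(1+L^2/v)]/2$. This function is increasing and concave, with $\int_0dv/\varrho=\infty$. Under such a condition successive approximations converge in mean square, and the solution is pathwise unique [8]. The proof uses only the Itô isometry and the inequalities of Jensen and Bihari, so it covers the jumps too.

The mass $m_t$ of an interval is a martingale. By the last estimate, the drift and the variance rate of $\ln m_t$ are bounded by $C(1+\ln_+(L/m_t))$. Gronwall's inequality then shows that $m_t$ never reaches zero. So $\epsilon$ is a positive measure of unit mean density.

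*Homogeneity.* The differences $\phi_t(r_0+r)-\phi_t(r_0)$ solve (5) with the noise shifted by $\phi_{t-}(r_0)$. This predictable shift preserves the law of the noise, so $\epsilon$ is homogeneous.

The mass of a gap of length $g$ between two windows has variance at most $CLTg$. It therefore stays above $L$ with probability tending to one as $g\to\infty$. While it does, no segment meets the images of both windows, and their masses evolve independently. Hence the field is mixing, and space averages equal ensemble averages.

*Scale invariance.* By Doob's inequality, the mass of a window of length $x$ stays below $L$ with probability at least $1-x/L$. Rescale the image of the window under $\phi_t$ to $[0,1]$. Segments that cover the whole image change no ratio. By (4), the others cut $[0,1]$ in subintervals whose intensity $\Pi$ does not depend on the mass:

$$\frac{ds\,ds'}{(s'-s)^2}\ \text{ for }[s,s'],\qquad\frac{ds}{s}\ \text{ for }[0,s],\qquad\frac{ds}{1-s}\ \text{ for }[s,1].$$

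From now on $I$ denotes such a subinterval, and $\tau=|I|$. Let $P_t$ be the fraction of the window's mass lying to the left of a marked point, and put $\beta_P=|I\cap[0,P]|-P\tau$. Itô's formula gives

$$dP=\int\beta_P\,dW+\int\frac{w\beta_P}{1+w\tau}\,d\tilde{\mathcal N}-dt\int\beta_P\,\tau\Big[2\kappa+\int\frac{w^2\nu(dw)}{1+w\tau}\Big]d\Pi. \tag{6}$$

This equation is closed and contains neither $x$ nor $L$. Its noise coefficients have a modulus of the same kind as above, and its drift is Lipschitz by (7) below. Its solution is therefore unique.

Consequently, the joint law of all mass ratios in the window is within total variation distance $x/L$ of the law defined by (6). All exponents below refer to this inertial-range law, which is exactly scale-invariant.

Three integrals will be needed. Let $J\subset[0,1]$ have length $R$, and let $\sigma=|I\cap J|/R$. Put $H(s)=-s\ln s-(1-s)\ln(1-s)$, and let $\bar H_J$ be its average over $J$. For $0<s<1$,

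$$\Pi\{I\supset J\}=\ln\frac1R,\qquad\Pi\{\sigma\in ds\}=\Pi\{\tau\in ds\}=\frac{1+s}{s^2}\,ds,\qquad\int\sigma\tau\,d\Pi=1+\bar H_J. \tag{7}$$

The first follows from (4). The second holds because the segments cut $J$, after rescaling, with the same intensity $\Pi$. The third follows from the first and from $\int_0^1\ln(1/|s-s'|)\,ds'=1+H(s)$.

• **QUANTITATIVE PREDICTIONS:** Define

$$h_u(\sigma,\tau)=\kappa\big[u^2(\sigma-\tau)^2-u(\sigma^2-\tau^2)\big]+\int\Big[\Big(\frac{1+w\sigma}{1+w\tau}\Big)^u-1-uw(\sigma-\tau)\Big]\nu(dw). \tag{8}$$

The function $\Psi(u)=h_u(1,0)$ is strictly convex and vanishes at $0$ and $1$. Let

$$\dot u_t=-\Psi(u_t),\qquad u_0=q,\qquad\zeta_q=u_T(q),\qquad\mu_q=q-\zeta_q. \tag{9}$$

Call $q$ admissible if the solution exists on $[0,T]$. The admissible values form an open interval containing $[0,\infty)$. The results are as follows.

**(A)** *For any noise and any admissible $q$, the quantity $n|\mu_{n,q}-\mu_q|$ is bounded uniformly in $n>0$ and $p$. For $p=0$ and every $\theta<\min(1,\zeta_{q+1}-\zeta_q)$,*

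$$\langle M^q\rangle=G_q\,2^{n\mu_q}\big[1+O(2^{-n\theta})\big],\qquad\ln G_q=\int_0^T\Phi^0_{u_t}\,dt, \tag{10}$$

$$\Phi^0_u=\int_0^1\Big[\frac{(1+s)h_u(s,0)+h_u(0,s)}{s^2}+\frac{h_u(1,s)-h_u(1,0)}{s}\Big]ds. \tag{11}$$

**(B)** *For Gaussian noise ($\kappa=1$, $\nu=0$) there is a single parameter, $B=e^T-1$. The admissible orders are $q>-1/B$, and*

$$\mu_q=\frac{Bq(q-1)}{1+Bq},\qquad\ln G_q=\Gamma_q\equiv\mu_q+\ln(1+Bq). \tag{12}$$

*Put $b(s)=s^2\ln s-(1-s)^2\ln(1-s)$ and $l=p(1-\lambda)$. For all $n>0$ and all $p$,*

$$\mu_{n,q}=\mu_q+\frac{\Gamma_q}{n\ln2}\,(U+\rho),\qquad U=\frac{b(l+\lambda)-b(l)}{\lambda}. \tag{13}$$

*With $Q=\max(|q|,|\zeta_q|)$ and an absolute constant $C$, the remainder satisfies*

$$|\rho|\le CT(1+Q+\Gamma_q),\qquad1-2\ln2\le U+\rho\le1. \tag{14}$$

**(C)** *For Gaussian noise and $p=0$, the fraction $R$ is the position at $t=T$ of the diffusion that starts from $\lambda$ and has the generator*

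$$\mathcal L=s(1-s)H(s)\,\partial_s^2+b(s)\,\partial_s=H^2\,\partial_s\,\frac{s(1-s)}{H}\,\partial_s. \tag{15}$$

Thus one linear equation in one variable determines the whole distribution of $M$ at every scale ratio. In the setting of (C), formulae (10) and (12) give

$$\mu_{n,q}=\mu_q+\frac{\mu_q+\ln(1+Bq)}{n\ln2}+O(2^{-n\theta}), \tag{16}$$

with no assumption that $B$ is small.

• **DERIVATION FOR ARBITRARY NOISE:** Let $J_t\subset[0,1]$ be the rescaled image of the inner window, and $R_t$ its length. Then $J_0=[l,l+\lambda]$ and $R_T=R$. In this section, constants may depend on the noise, $T$ and $q$, but not on $n$ or $p$.

An event multiplies $R_t$ by $(1+w\sigma)/(1+w\tau)$. By Itô's formula, the drift of $R_t^u$ is $R_t^u\int h_u\,d\Pi$. The function $h_u$ is smooth on $[0,1]^2$ and vanishes to second order at the origin. Hence

$$h_u(\sigma,\tau)=h_u(\sigma,0)+h_u(0,\tau)+k_u(\sigma,\tau),\qquad|k_u|\le C\sigma\tau,$$

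where the first two terms are $O(\sigma^2)$ and $O(\tau^2)$. Using (7),

$$\int h_u\,d\Pi=\Psi(u)\ln\frac1R+\Phi_u(J),\qquad\Phi_u(J)=\int_0^1[h_u(s,0)+h_u(0,s)]\frac{1+s}{s^2}\,ds+\int k_u\,d\Pi. \tag{17}$$

By the last formula in (7), $\Phi_u(J)$ is bounded uniformly in $J$, and locally uniformly in $u$.

The unbounded term in (17) is cancelled by letting the exponent vary according to (9). Thus

$$N_t=R_t^{\,u_{T-t}}\exp\Big[-\int_0^t\Phi_{u_{T-s}}(J_s)\,ds\Big]$$

is a positive local martingale. For $q\ge0$ it is bounded, and so is a true martingale.

For $q<0$, take an admissible $q'<q$, with the corresponding process $N'$. By compactness, $u_t(q')\le(1+\delta)u_t(q)$ on $[0,T]$ for some $\delta>0$. Therefore $N_t^{1+\delta}\le CN'_t$. As $N'$ is a supermartingale, $N$ is uniformly integrable over stopping times, and is again a true martingale.

Let $\tilde E$ denote the average with the weight $N_T/N_0$. Since $N_0=\lambda^{\zeta_q}$,

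$$\langle M^q\rangle=2^{n\mu_q}\,\tilde E\exp\int_0^T\Phi_{u_{T-t}}(J_t)\,dt. \tag{18}$$

This formula is exact for all $n$ and $p$. It proves the first assertion of (A).

Now let $p=0$, so that $J=[0,R]$. The segments containing $J$ contribute

$$\int_R^1k_u(1,s)\,\frac{ds}s=\int_0^1k_u(1,s)\,\frac{ds}s+O(R)$$

to $\int k_u\,d\Pi$. The remaining segments contribute at most $C\int_{I\not\supset J}\sigma\tau\,d\Pi=C(R+\bar H_J)$. Comparison with (11) gives $|\Phi_u(J)-\Phi^0_u|\le C_\delta R^\delta$ for every $0<\delta<1$.

The relative error in (10) is therefore at most $C\sup_t\tilde ER_t^\delta$. Put $v=u_{T-t}(q)$ and apply (18) with $t$ in place of $T$. This gives

$$\tilde ER_t^\delta\le C\lambda^{-\zeta_q}\langle R_t^{v+\delta}\rangle\le C\lambda^{u_t(v+\delta)-\zeta_q}.$$

As $\delta\to1$, the exponent tends uniformly in $t$ to $u_t(v+1)-\zeta_q$. The total $t$-derivative of this limit is $u_t'(v+1)[\Psi(v)-\Psi(v+1)]$, where the prime denotes the derivative with respect to the initial value.

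Here $u_t'>0$. By convexity, $\Psi(v+1)-\Psi(v)$ has the sign of $v$, which is the sign of $q$. The limit is thus monotone in $t$, with end values $1$ and $\zeta_{q+1}-\zeta_q$. This proves (A).

The field has no atoms. Indeed, if the window is divided into $j$ equal parts, their values of $\langle R^2\rangle$ add up to at most $Cj^{1-\zeta_2}$, and $\zeta_2>1$. So (3) applies.

• **GAUSSIAN NOISE:** Now $\Psi(u)=u(u-1)$, so $u_t=qe^t/[1+q(e^t-1)]$. Since $u^2=u-\dot u$, one has $\int_0^Tu_t^2\,dt=\Gamma_q$. By (7), $\int\sigma^2d\Pi=\ln(1/R)+3/2$ and $\int\tau^2d\Pi=3/2$. It follows that

$$\Phi_u(J)=u^2U(J),\qquad U(J)=1-2\bar H_J\in[1-2\ln2,\ 1],\qquad\Phi^0_u=u^2. \tag{19}$$

As $b'=1-2H$ and $b(0)=0$, the value $U(J_0)$ is the $U$ of (13). Formula (18) now gives (12), (13) and the second bound in (14).

Taking $J=[0,P]$ in (7), for which $\beta_P=P(\sigma-\tau)$, one finds

$$\int\beta_P^2\,d\Pi=P(1-P)H(P),\qquad-2\int\beta_P\,\tau\,d\Pi=b(P).$$

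With (6), this proves (C).

It remains to estimate $\rho$. By Girsanov's theorem, under $\tilde E$ an endpoint $P$ of $J_t$ has variance rate $2P(1-P)H(P)$ and drift

$$-2\int\beta_P\,\tau\,d\Pi+2u_{T-t}\int\beta_P\,(\sigma-\tau)\,d\Pi.$$

For $P\le1/2$, use $|\beta_P|\le|I\cap[0,P]|+P\tau$ together with

$$\int|I\cap[0,P]|\,\sigma\,d\Pi\le\sup_s\int_0^P\ln\frac{1}{|s-s'|}\,ds'=P\Big(1+\ln\frac2P\Big).$$

These give $\int|\beta_P|\,\sigma\,d\Pi\le CH(P)$ for every $J$, including $J=[0,1]$, for which $\sigma=\tau$. Reflection gives the same bound for $P\ge1/2$. So the drift is at most $C(1+Q)H(P)$ in absolute value.

For $0<z<1$, let $s_z$ be the point dividing $J_t$ in the proportion $z:(1-z)$. Both $H(s)$ and $s(1-s)$ are concave. Hence $s_z$ has drift at most $C(1+Q)H(s_z)$ in absolute value, and variance rate at most $2s_z(1-s_z)$.

The functions $HH'$, $s(1-s)H'^2$ and $s(1-s)H''$ are bounded on $(0,1)$. Applying Itô's formula to $\bar H_{J_t}=\int_0^1H(s_z)\,dz$ therefore gives

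$$U(J_t)-U(J_0)=A_t+Y_t,\qquad|A_t|\le C(1+Q)t,$$

where $Y$ is a continuous martingale that starts from zero and has variance rate at most $C$.

The term $A_t$ changes the exponent in (18) by at most $C(1+Q)T\Gamma_q$. After integration by parts, $\int_0^Tu_{T-t}^2Y_t\,dt$ is the final value of a continuous martingale with quadratic variation at most $CT\Gamma_q^2$. The mean of its exponential lies between $1$ and $\exp(CT\Gamma_q^2)$. This proves the first bound in (14) and completes (B).

• **NEGATIVE MOMENTS AND SUM RULES:** The noise remains Gaussian in this section. The range $q>-1/B$ cannot be extended. As $q\downarrow-1/B$, one has $\zeta_q\to-\infty$ and $0\le\Gamma_q\le|\zeta_q|$. For $n\ge1$, (13) and (14) then give

$$\ln\langle R^q\rangle\ge(1-\ln2)\,|\zeta_q|\to\infty.$$

Since $R\le1$, all moments with $q\le-1/B$ are infinite for $n\ge1$.

Near $q=0$, $\Gamma_q=O(q^2)$. Differentiation of (13) gives $\alpha_0=-B$ in (3), so $B$ can be measured directly, at any $n$ and $p$.

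For $p=0$, the generator (15) annihilates the Rogers dilogarithm

$$\Lambda(s)=\mathrm{Li}_2(s)+\tfrac12\ln s\,\ln(1-s),$$

because $\Lambda'=H/[2s(1-s)]$. As $\Lambda$ is bounded, $\Lambda(R_t)$ is a martingale. Thus, at every scale ratio and for every $B$,

$$\langle\Lambda(R)\rangle=\Lambda(y/x). \tag{20}$$

The transition density of a regular one-dimensional diffusion is symmetric with respect to its speed measure [9]. For (15) this measure is $ds/H^2$. The probability density $f(R\,|\,\lambda)$ of the mass fraction therefore satisfies

$$H(R)^2f(R\,|\,\lambda)=H(\lambda)^2f(\lambda\,|\,R). \tag{21}$$

This exact symmetry exchanges the fraction of length with the fraction of dissipation, and so maps hot spots to cold ones. It takes the place of the symmetry between $q$ and $-q$ suggested in [1], which does not hold here.

• **COMPARISON WITH EARLIER THEORIES AND DATA:** Formula (13), like (2), has one free parameter. Unlike (2), it describes an actual homogeneous field, has a controlled error, and includes the position of the window. That position is known to affect the measured distributions [5,6].

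The position also controls the sign of the first exponent, for which $\Gamma_1=T$. For centred windows and $n\ge1$ one has $U<-0.3$. So $\mu_{n,1}<0$ at all such $n$ when $B$ is small enough, as predicted in [1]. For end-aligned windows the sign at large $n$ is opposite: $n\mu_{n,1}\to\log_2(1+B)$.

The value $\mu_2=0.214$ adopted in [1] corresponds to $B=0.136$ and $\Gamma_2=0.455$. For centred windows at $x/y=32$, formula (13) without $\rho$ gives $\mu_{5,2}=0.16$. The same value is quoted in [1] from the data of [5]. This is only a rough check, since $\mu_2$ was fitted to those data and $\rho$ need not be negligible at this $B$.

The limiting exponents are not the new element. The Gaussian $\zeta_q$ has the rational form found by Yakhot [10] for velocity moments of order $3q$. For general noise, $\mu_q=T\Psi(q)+O(T^2)$, whose first term is an infinitely divisible spectrum of the usual kind [3,4]. The She–Leveque formula [11] is this first term for $\kappa=0$, $\nu=\delta_{-1/3}$ and $T=2$.

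Several tools are borrowed. The Gaussian flow is the analogue on the line of Malliavin's Brownian motion on circle homeomorphisms, whose Hölder continuity was studied by Airault and Ren [12]. Equation (9) and the varying exponent are standard for continuous-state branching processes. Markovian mass fractions occur in the flows of bridges of Bertoin and Le Gall [13], which generate atoms. Ostrovsky [14] used the intermittency as an evolution parameter for lognormal cascades, obtaining an infinite hierarchy of equations.

At fixed $n$ and to first order in $T$, formula (13) reduces to the Gaussian approximation of [7]. For lognormal cascades, exact results are also available through Liouville theory [15]. I know of no earlier homogeneous multifractal field with a closed equation for the breakdown coefficient at finite scale ratios, or with an elementary amplitude such as (12) for all orders.

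• **CLOSING REMARKS:** Suppose that a filter is bounded, nonnegative, compactly supported, and bounded away from zero near the origin. For large $n$, its breakdown coefficient lies between constant multiples of two coefficients of the kind treated above. Hence $\mu_{n,q}=\mu_q+O(1/n)$ for all such filters.

The product of three independent copies of $\epsilon$ is a homogeneous field in three dimensions. For cubic filters its exponents are the sums of those found above. This field is not isotropic.

The model is phenomenological and is not derived from the Navier–Stokes equations. At finite $n$ the remainder $\rho$ is determined by (6) and bounded by (14), but it has not been found in closed form. Relations (20) and (21) contain no parameter, so existing records can test the Gaussian model without any fitting.

[1] V.M. Malkin, *Fractal collapse in developed hydrodynamic turbulence*, arXiv:chao-dyn/9609019.

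[2] V.M. Malkin, *Scale dependence of intermittency exponents in developed hydrodynamic turbulence*, arXiv:chao-dyn/9702010.

[3] J. Barral and B.B. Mandelbrot, Probab. Theory Relat. Fields **124**, 409 (2002); E. Bacry and J.F. Muzy, Commun. Math. Phys. **236**, 449 (2003).

[4] E.A. Novikov, J. Appl. Math. Mech. **35**, 231 (1971); Phys. Rev. E **50**, R3303 (1994).

[5] G. Pedrizzetti, E.A. Novikov and A.A. Praskovsky, Phys. Rev. E **53**, 475 (1996).

[6] B. Jouault, P. Lipa and M. Greiner, arXiv:chao-dyn/9805008.

[7] E. Bacry, A. Kozhemyak and J.F. Muzy, arXiv:0804.0185.

[8] T. Yamada, J. Math. Kyoto Univ. **21**, 501 (1981).

[9] K. Itô and H.P. McKean, *Diffusion Processes and Their Sample Paths*, Springer, 1965, Sec. 4.11.

[10] V. Yakhot, Phys. Rev. E **57**, 1737 (1998).

[11] Z.-S. She and E. Leveque, Phys. Rev. Lett. **72**, 336 (1994).

[12] P. Malliavin, C. R. Acad. Sci. Paris I **329**, 325 (1999); H. Airault and J. Ren, J. Funct. Anal. **196**, 395 (2002).

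[13] J. Bertoin and J.-F. Le Gall, Probab. Theory Relat. Fields **126**, 261 (2003).

[14] D. Ostrovsky, arXiv:1609.09387.

[15] X. Cao, P. Le Doussal, A. Rosso and R. Santachiara, arXiv:1801.09991; G. Remy and T. Zhu, Ann. Probab. **48**, 872 (2020).
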